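\documentclass{amsart}
\usepackage{amssymb, amsthm, mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The quenched $O(N)$ model at infinite $N$]{Relaxation, aging, and coarsening\\ for the quenched $O(N)$ model at infinite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum $O(N)$ model at $N=\infty$ is a standard example of a dynamical phase transition, but the accepted description of its long-time behavior rests on ans\"atze and numerics. We use a generating function of conserved quantities to compute the Weyl function of the effective mass, and we prove a Tauberian theorem that recovers an inverse-square tail from a spectral measure. For smooth positive cutoffs and every coupling strength, this proves the Sotiriadis--Cardy formula for the limiting mass, the aging and coarsening laws predicted by Maraga--Chiocchetta--Mitra--Gambassi, and an exact formula for the limiting order parameter, with critical exponent $\frac14$.
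\end{abstract}

\maketitle

\section{Introduction}

An isolated quantum system is said to be \emph{quenched} when a parameter in its Hamiltonian is changed abruptly. A basic example is the $N$-component scalar field on $\R^d$ with potential $\frac r2|\Phi|^2+\frac{u}{4!N}|\Phi|^4$. In the limit $N\to\infty$, translation-invariant Gaussian states remain Gaussian, and the interaction survives only through a self-consistent mass; see \cite{CHKM} and the review \cite{MEFR}. The resulting equations, which we take as the definition of the model, are
\begin{equation}\label{ON}
\begin{gathered}
\ddot f_k+\bigl(k^2+V(t)\bigr)f_k=0,\qquad \ddot\phi+V(t)\phi=0,\\
V(t)=r+\phi(t)^2+\int_0^\infty |f_k(t)|^2\,h(k)k^{d-1}\,dk .
\end{gathered}
\end{equation}
Here $\phi\in\R$ is the rescaled order parameter, $f_k\in\C$ are the mode functions, and $V$ is the squared effective mass. The dimension may be any real number $d>0$. The weight $h$ combines the coupling constant with an ultraviolet cutoff. Except in Section~\ref{S:7}, we assume that $h$ is a strictly positive Schwartz function on $[0,\infty)$, such as the Gaussian used in \cite{MCMG}. No smallness is assumed.

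Before the quench, the field is in a Gaussian state of mass $m_0\geq0$ and temperature $T_0\geq 0$. This means
\begin{equation}\label{data}
\phi(0)=\phi_0,\quad \dot\phi(0)=0,\quad f_k(0)=\sqrt{\tfrac{n_k}{2\omega_k}},\quad \dot f_k(0)=-i\omega_kf_k(0),
\end{equation}
where $\omega_k=(k^2+m_0^2)^{1/2}$ and $n_k=\coth(\omega_k/2T_0)$, with $n_k=1$ if $T_0=0$. Set
$$
\sigma:=d+1 \ \text{ if } m_0=T_0=0, \qtq{and} \sigma:=d \ \text{ otherwise.}
$$
We allow $m_0>0$ with any $\phi_0$. We also allow the ordered states, for which $m_0=0$, $\phi_0\neq0$, and $\sigma>2$. The data will enter through the densities
$$
a(k):=|f_k(0)|^2h(k)k^{d-1} \qtq{and} b(k):=\omega_k^2\,a(k).
$$
Note that $b(k)\sim b_0k^{\sigma-1}$ as $k\to0$, with $b_0>0$.

Three predictions dominate the literature on \eqref{ON}. The first is that $V(t)$ converges. Sotiriadis and Cardy \cite{SC} proposed an equation for the limit by supposing that the final correlations are those of a free quench. In \cite{SKDS}, this ansatz was checked numerically and used to locate a dynamical critical point $r_c$, at and below which the limit vanishes. Its accuracy has been a puzzle, because its premise is contradicted by the critical correlations; see \cite[\S IV]{MCMG}.

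The second concerns $\phi_0=0$ and $r\leq r_c$, where the dynamics should become self-similar \cite{BVHS,CNGS,SB}. This is called \emph{aging} when $r=r_c$ and \emph{coarsening} when $r<r_c$. Maraga, Chiocchetta, Mitra, and Gambassi \cite{MCMG} postulated that $t^2V(t)$ has a limit. Formal matching gave them a discrete list of candidates, from which they selected $d(4-d)/16$ for aging in dimensions $2<d<4$, and $(3-d)(d-1)/4$ for coarsening.

The third comes from cosmology. For $r=-1$ and weak coupling, Boyanovsky, de Vega, Holman, and Salgado \cite{BVHS} extracted from simulations the relations
\begin{equation}\label{empirical}
\phi(\infty)^2=\sqrt{\phi_0^2(2-\phi_0^2)}\ \text{ if }\phi_0^2<2,\qquad V(\infty)=\tfrac12\phi_0^2-1\ \text{ if }\phi_0^2>2.
\end{equation}
Baacke and Heitmann \cite{BH} describe these as unproven but presumably exact. The exponent $\frac14$ with which $\phi(\infty)$ vanishes was found again, numerically, by Sciolla and Biroli \cite{SB}.

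The closest earlier work is that of Giachetti, Solfanelli, and Defenu \cite{GSD}. They recognized that on a finite lattice, \eqref{ON} is a classical integrable system. Using a generalized Gibbs ensemble and a formal infinite-volume limit, they identified the averaged mass with the negative root of a conserved spectral function, much as one does for BCS dynamics \cite{YTA}. We know of no earlier proof of any of the three predictions, nor even of the convergence of $V(t)$.

We will prove all three, with \eqref{empirical} appearing as the weak-coupling limit of exact formulae. The answers are expressed in terms of
\begin{equation}\label{UW}
\begin{aligned}
U(z)&:=1-\frac{\phi_0^2}{2z}+\frac12\int_0^\infty\frac{a(k)}{k^2-z}\,dk,\\
W(z)&:=z+r+\frac{\phi_0^2}2+\frac12\int_0^\infty\Bigl[a(k)+\frac{b(k)}{k^2-z}\Bigr]dk .
\end{aligned}
\end{equation}
Both functions map the upper half-plane $\C_+$ into itself. Our starting point is that they determine the spectral data of $V$, regarded as a potential in the time variable.

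\begin{theorem}\label{T:1.1}
The problem \eqref{ON}--\eqref{data} has a unique global finite-energy solution. The Weyl function of $L=-\partial_t^2-V(t)$ on $[0,\infty)$, with a Dirichlet condition at $t=0$, is
\begin{equation}\label{Weyl}
M(z)=i\sqrt{W(z)}\big/\sqrt{U(z)},\qquad z\in\C_+ .
\end{equation}
\end{theorem}

The algebra behind this theorem is classical. With finitely many modes, \eqref{ON} is the Garnier system \cite{Garnier}; for the link between such systems and Schr\"odinger operators, see \cite{Moser}. Infinitely many discrete modes were treated in \cite{CHW}. The idea that inverse spectral theory might apply to large-$N$ quenches was raised in \cite{RD}. Our main task is to extract pointwise asymptotics from \eqref{Weyl}.

The function $W$ increases on $(-\infty,0)$ from $-\infty$ to $r-r_c$, where
\begin{equation}\label{rc}
r_c:=-\frac{\phi_0^2}2-\frac12\int_0^\infty\Bigl[a(k)+\frac{b(k)}{k^2}\Bigr]dk .
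\end{equation}
This is finite precisely when $\sigma>2$, in which case
\begin{equation}\label{Y}
W(z)=r-r_c+zY(z) \qtq{with} Y(z):=1+\frac12\int_0^\infty\frac{b(k)\,dk}{k^2(k^2-z)}.
\end{equation}
If $r>r_c$, we define $m>0$ by $W(-m^2)=0$. If $r\leq r_c$, we set $m=0$.

\begin{theorem}[Relaxation]\label{T:1.2}
As $t\to\infty$, we have $V(t)\to m^2$. The measures $\mu_t:=\phi(t)^2\delta_0+|f_k(t)|^2h(k)k^{d-1}dk$ converge weakly to the measure $\mu_\infty$ on $[0,\infty)$ determined by
\begin{equation}\label{mu}
1+\frac12\int\frac{d\mu_\infty(k)}{k^2-z}=\sqrt{U(z)\,\frac{W(z)}{z+m^2}},\qquad z<0.
\end{equation}
If $r\geq r_c$, then $\phi(t)\to0$.
\end{theorem}

When $\phi_0=T_0=0$, the equation $W(-m^2)=0$ and the value \eqref{rc} are exactly those of the Sotiriadis--Cardy ansatz; compare \cite[(6)--(7)]{SKDS}. By \eqref{Y}, as $r\downarrow r_c$ the correlation length $1/m$ diverges with exponent $1/(\sigma-2)$ if $2<\sigma<4$, and with exponent $\frac12$ if $\sigma>4$.

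Formula \eqref{mu} also explains why the ansatz succeeds. A free quench would produce the \emph{arithmetic} mean of $U$ and $W/(z+m^2)$, whereas the true answer is their \emph{geometric} mean. The two measures differ in general. However, the two means agree to order $1/z$ at infinity, so the measures have the same total mass.

\begin{theorem}[Aging and coarsening]\label{T:1.3}
Let $\phi_0=0$, $d>2$, and $r\leq r_c$. Define $\alpha$ and $\mathcal A$ by
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
 & \alpha & \mathcal A\\ \hline
r<r_c & (d-2)/2 & 4\sqrt{(r_c-r)U(0)}\\
r=r_c,\ d<4 & (d-2)/4 & \sqrt{2\pi b_0U(0)\cot(\pi\alpha)}\\
r=r_c,\ d=4 & 1/2 & \pi\sqrt{b_0U(0)/(2\log t)}\\
r=r_c,\ d>4 & 1/2 & \frac\pi2 b_0\sqrt{U(0)/Y(0)}
\end{array}
$$
Then there is a unimodular constant $\zeta$ so that as $t\to\infty$,
\begin{equation}\label{scaling}
t^2V(t)\to\tfrac14-\alpha^2 \qtq{and} \sqrt{\tfrac{h(0)}{\mathcal A}}\;t^{-\alpha-\frac12}f_{\xi/t}(t)\to\zeta\,\xi^{-\alpha}J_\alpha(\xi),
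\end{equation}
uniformly for $\xi$ in compact subsets of $[0,\infty)$.
\end{theorem}

This confirms the constants selected in \cite{MCMG}, their Bessel scaling form for the correlation $f_k(t)\overline{f_k(t')}$, and their aging exponent $\frac12-\alpha=1-\frac d4$. It also supplies the amplitude $\mathcal A$, which is left as an unknown constant in their scaling form, and the logarithmic correction at $d=4$.

\begin{theorem}[The order parameter]\label{T:1.4}
Let $\phi_0\neq0$ and $\sigma>2$.

{\upshape(a)} If $r<r_c$, then $t^2V(t)\to0$ and
\begin{equation}\label{quarter}
\phi(t)\to\operatorname{sgn}(\phi_0)\bigl[2\phi_0^2(r_c-r)\bigr]^{1/4}.
\end{equation}

{\upshape(b)} If $r=r_c$, let $\alpha=\max\{\frac\sigma4,\frac{\sigma-2}2\}$. Then $t^2V(t)\to\frac14-\alpha^2$. Moreover, for some $C\neq 0$ we have $\phi(t)\sim Ct^{\frac12-\alpha}$ if $\sigma\neq4$, and $\phi(t)\sim Ct^{-\frac12}(\log t)^{-\frac14}$ if $\sigma=4$.
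\end{theorem}

If $h$ is replaced by $\eps h$ and $\eps\to0$, then $r_c\to-\frac12\phi_0^2$, and Theorems~\ref{T:1.2} and~\ref{T:1.4} give \eqref{empirical}. In \cite{GSD}, where a different order parameter is studied on a finite lattice, the exponent $\frac14$ is attributed to a crossover. For \eqref{ON}, it is exact throughout the region $r<r_c$.

Theorems~\ref{T:1.3} and~\ref{T:1.4} rest on Theorem~\ref{T:tail}, a result about general Schr\"odinger operators. It is known that power-law behavior of a spectral measure governs the growth of the Christoffel--Darboux kernel; see \cite{DT,ELW}. To reach the potential, one must differentiate such asymptotics three times. We justify this by observing that a change of time amounts to a dilation of the weight in a fixed extremal problem.

\subsection*{Organization of the paper}
Section~\ref{S:2} constructs solutions and collects the tools we need. Section~\ref{S:3} introduces the generating function and proves Theorem~\ref{T:1.1}, from which Theorem~\ref{T:1.2} is deduced in Section~\ref{S:4}.

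Section~\ref{S:5} contains the Tauberian theorem and makes no use of \eqref{ON}. In Section~\ref{S:6}, we verify its hypotheses and so prove Theorems~\ref{T:1.3} and~\ref{T:1.4}.

Lastly, Section~\ref{S:7} shows that some hypothesis on the cutoff is necessary: with a sharp cutoff, the effective mass fails to converge.

\section{Notation and Preliminaries}\label{S:2}

We write $F\sim G$ when $F/G\to1$, and $F\lesssim G$ when $F\leq CG$. Constants may depend on the data. All powers and square roots are principal.

Let $X=\R\oplus L^2(h(k)k^{d-1}dk;\C)$, viewed as a real Hilbert space, and let $A=0\oplus k^2$. With $q=(\phi,f)$, the system \eqref{ON} becomes
\begin{equation}\label{abstract}
\dot q=p,\qquad \dot p=-(A+V)q,\qquad V=r+\|q\|^2 .
\end{equation}
The data \eqref{data} lie in the energy space $\mathcal D(A^{1/2})\times X$.

\begin{lemma}\label{L:GWP}
For data in the energy space, \eqref{abstract} has a unique global solution that is continuous in this space. The solution is bounded there, and $V$ and $\dot V$ are bounded and continuous on $\R$.
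\end{lemma}

\begin{proof}
The map $q\mapsto(r+\|q\|^2)q$ is Lipschitz on bounded subsets of $X$, so the Duhamel formula yields unique local solutions. They conserve $\|p\|^2+\|A^{1/2}q\|^2+\frac12V^2$, which controls the energy norm. Finally, $\dot V=2\la q,p\ra$.
\end{proof}

\subsection{Spectral theory}
Let $V\in C^1([0,\infty))$ be real and bounded, and let $L=-\partial_t^2-V$ with a Dirichlet condition at $0$. We write $c(t,z)$ and $s(t,z)$ for the solutions of
\begin{equation}\label{ODE}
-\ddot y-Vy=zy
\end{equation}
with $c=\dot s=1$ and $\dot c=s=0$ at $t=0$, and abbreviate $c_0=c(\cdot,0)$ and $s_0=s(\cdot,0)$. For the solution of \eqref{ON}--\eqref{data},
\begin{equation}\label{modes}
\phi(t)=\phi_0c_0(t) \qtq{and} f_k(t)=f_k(0)\bigl[c(t,k^2)-i\omega_ks(t,k^2)\bigr].
\end{equation}
This defines $f_k$ for every $k>0$, and also for $k=0$ when $m_0>0$.

The following facts may be found in \cite[Ch.~9]{Teschl}. For $z$ outside the spectrum of $L$, the Weyl function $M(z)$ is the unique number for which $c+Ms\in L^2([0,\infty))$. It is analytic in $z$, and below the spectrum it equals $-\lim_{t\to\infty}c/s$. The spectral measure $\rho$ is the vague limit of $\frac1\pi\Im M(\lambda+i\eps)\,d\lambda$ as $\eps\downarrow0$. Its support is the spectrum, and
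\begin{equation}\label{Parseval}
\int_0^\infty g(t)^2\,dt=\int\Bigl(\int_0^\infty g(t)s(t,\lambda)\,dt\Bigr)^2d\rho(\lambda)
\end{equation}
for real $g\in L^2$ of compact support. We also need the transformation operator \cite[\S1.2]{Marchenko}: there is a continuous real kernel $\mathcal K$ such that
\begin{equation}\label{transf}
s(t,k^2)=\frac{\sin kt}{k}+\int_0^t\mathcal K(t,\tau)\frac{\sin k\tau}{k}\,d\tau .
\end{equation}

The one deep result we import is due to Denisov \cite[Theorem~2]{Denisov}; see also \cite[Theorem~1.1]{Remling}.

\begin{theorem}\label{T:DR}
Let $v$ be a bounded real potential on $[0,\infty)$. Suppose that $-\partial_t^2+v$ has essential spectrum $[0,\infty)$ and that $d\rho/d\lambda>0$ for almost every $\lambda>0$. Then $\int v(t+\tau)\varphi(\tau)\,d\tau\to0$ as $t\to\infty$, for every continuous $\varphi$ of compact support.
\end{theorem}

\subsection{Tame functions}
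Let $D=k\frac{d}{dk}$.

\begin{definition}
A smooth nonvanishing function $F$ on a subinterval of $(0,\infty)$ is \emph{tame} if $|D^jF|\lesssim_j|F|$ for all $j\geq1$. Equivalently, each derivative of $x\mapsto\log F(e^x)$ is bounded.
\end{definition}

Products, quotients, moduli, and continuous square roots of tame functions are tame. So is a sum of positive tame functions. If $F$ is tame and $|\Im F|\gtrsim|F|$, then $\Im F$ is tame; likewise for $\Re F$. Asymptotics of tame functions may be differentiated:

\begin{lemma}\label{L:diff}
Suppose $F>0$ is tame on $(0,\infty)$ and $F(k)\sim Ck^\nu|\log k|^\beta$ as $k\to0$, or as $k\to\infty$. In the same limit, $D\log F\to\nu$ and $D^j\log F\to0$ for $j\geq2$.
\end{lemma}

\begin{proof}
The function $y(x)=\log[F(e^x)/C]-\nu x-\beta\log|x|$ tends to zero at the relevant end of $\R$, and all its derivatives are bounded there. Apply Landau's inequality $\|y'\|_\infty^2\leq4\|y\|_\infty\|y''\|_\infty$ on half-lines, successively to $y,y',y'',\dots$
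\end{proof}

For $\nu>0$, let $\mathcal S^\nu$ denote the set of functions $u(k)=k^{\nu-1}g(k)$ with $g$ real and Schwartz on $[0,\infty)$. Thus $b\in\mathcal S^\sigma$, while $a\in\mathcal S^\sigma$ if $m_0>0$ and $a\in\mathcal S^{\sigma-2}$ if $m_0=0$. Define
$$
C_u(k):=\frac12\int_0^\infty\frac{u(\ell)\,d\ell}{\ell^2-k^2-i0},\qtq{so that}\Im C_u(k)=\frac{\pi u(k)}{4k}.
$$

\begin{lemma}\label{L:Cauchy}
Let $u=k^{\nu-1}g\in\mathcal S^\nu$. Then $C_u$ is smooth on $(0,\infty)$ and $|D^jC_u|\lesssim_jk^{-2}$ for $k\geq1$ and $j\geq0$. As $k\to0$,
$$
C_u(k)=\begin{cases}
\frac{\pi g(0)}{4\sin(\pi\nu/2)}(-ik)^{\nu-2}+o(k^{\nu-2}) & \text{if }\nu<2,\\[2pt]
\frac12g(0)|\log k|+O(1) & \text{if }\nu=2,\\[2pt]
\frac12\int_0^\infty u(\ell)\ell^{-2}\,d\ell+o(1) & \text{if }\nu>2,
\end{cases}
$$
and every $D^jC_u$ is $O(k^{\nu-2})$, $O(|\log k|)$, or $O(1)$, respectively.
\end{lemma}

\begin{proof}
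Substituting $\ell=kx$ gives
\begin{equation}\label{rescaled}
C_u(k)=\frac1{2k}\int_0^\infty\frac{u(kx)\,dx}{x^2-1-i0}=\frac{k^{\nu-2}}2\int_0^\infty\frac{x^{\nu-1}g(kx)\,dx}{x^2-1-i0}.
\end{equation}
Hence $DC_u=C_{Du-u}$. As $Du-u\in\mathcal S^\nu$, it suffices to treat $j=0$.

For $k\geq1$, the region $\ell\leq k/2$ contributes $O(k^{-2})$ and the remainder decays rapidly. Now let $k\to0$, so that $g(k\,\cdot)\to g(0)$ boundedly and in $C^1_{\rm loc}$. If $\nu<2$, we may pass to the limit in the last integral in \eqref{rescaled}, which becomes a beta integral. If $\nu\geq2$, the region $x\leq2$ contributes $O(k^{\nu-2})$. What remains is $\frac12\int_{2k}^\infty u(\ell)(\ell^2-k^2)^{-1}d\ell$, which has the stated behavior.
\end{proof}

\section{Conservation laws and the Weyl function}\label{S:3}

We write the generating function as a determinant of resolvent forms, as Campos, Killip, and Vi\c{s}an \cite{CKV} do for the Kirchhoff--Pohozaev equation. In this form it is defined on the whole energy space, whatever the spectral type of $A$. Its finite-volume counterpart for \eqref{ON} appears in \cite{GSD}.

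For $z<0$, let $R=(A-z)^{-1}$ and, along a solution of \eqref{abstract}, set
\begin{gather*}
U_t(z)=1+\tfrac12\la q,Rq\ra,\qquad S_t(z)=\tfrac12\la q,Rp\ra,\\
W_t(z)=z+r+\tfrac12\|q\|^2+\tfrac12\la p,Rp\ra .
\end{gather*}

\begin{proposition}\label{P:cons}
The quantity $I(z):=U_tW_t-S_t^2$ is independent of $t$. If $I(z)=-\kappa^2$ with $\kappa>0$, then
$$
\psi_\pm(t):=\sqrt{U_t}\,\exp\Bigl\{\mp\kappa\int_0^t\frac{d\tau}{U_\tau}\Bigr\}
$$
solve \eqref{ODE} on $\R$ and decay exponentially as $t\to\pm\infty$, respectively.
\end{proposition}

\begin{proof}
Both $q$ and $R^{1/2}p$ are $C^1$ curves in $X$. Using \eqref{abstract} and $R(A+V)=1+(z+V)R$, we find
\begin{equation}\label{Lax}
\dot U_t=2S_t,\qquad \dot S_t=W_t-(z+V)U_t,\qquad \dot W_t=-2(z+V)S_t .
\end{equation}
These give $\dot I=0$. Next, $\eta:=\dot\psi_\pm/\psi_\pm=(S_t\mp\kappa)/U_t$ satisfies
$$
\dot\eta+\eta^2=-(z+V)+\frac{U_tW_t-S_t^2+\kappa^2}{U_t^2}=-(z+V),
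$$
which is \eqref{ODE}. The decay follows from $1\leq U_t\lesssim1$; see Lemma~\ref{L:GWP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.1}]
Existence and uniqueness are given by Lemma~\ref{L:GWP}. For the data \eqref{data}, we have $U_0=U$, $W_0=W$, and $S_0=0$. Thus $I=UW$, which is negative when $z$ is sufficiently negative. For such $z$,
$$
M(z)=\frac{\dot\psi_+(0)}{\psi_+(0)}=-\frac{\kappa}{U}=-\sqrt{-W/U}.
$$
This is also the boundary value from $\C_+$ of the analytic function $i\sqrt W/\sqrt U$. Hence \eqref{Weyl} holds throughout $\C_+$.
\end{proof}

We record one more consequence. As $\psi_+\psi_-=U_t$ and $\psi_+\dot\psi_--\dot\psi_+\psi_-=2\kappa$, the Green's function of $-\partial_t^2-V$ on the whole line satisfies
\begin{equation}\label{Green}
G(t,t;z)=\frac{U_t(z)}{2\sqrt{-U(z)W(z)}}\quad\text{for all sufficiently negative $z$.}
\end{equation}

\section{Relaxation of the effective mass}\label{S:4}

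We begin by reading off the spectrum of $L$.

\begin{lemma}\label{L:spec}
The function $M$ extends continuously from $\C_+$ to $\R\setminus\{0\}$. It is real on $(-\infty,-m^2)$ and has positive imaginary part on $(-m^2,\infty)\setminus\{0\}$. Consequently, the spectrum of $L$ is $[-m^2,\infty)$, and $d\rho=\frac1\pi\Im M(\lambda)\,d\lambda$ on $\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
As $a$ and $b$ are smooth on $(0,\infty)$, both $U$ and $W$ extend continuously to $\R\setminus\{0\}$. For $k>0$,
\begin{equation}\label{ImUW}
\Im U(k^2)=\frac{\pi a(k)}{4k}>0\qtq{and}\Im W(k^2)=\frac{\pi b(k)}{4k}>0 .
\end{equation}
Thus $\arg M=\frac12(\pi+\arg W-\arg U)\in(0,\pi)$ on the positive axis. On the negative axis, $U\geq1$, while $W(\lambda)$ has the sign of $\lambda+m^2$. The claims now follow from \eqref{Weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.2}]
By Lemma~\ref{L:spec}, Theorem~\ref{T:DR} applies to $v=m^2-V$. As $\dot V$ is bounded, the weak convergence it provides implies $V(t)\to m^2$.

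Let $z=-m^2-\varkappa^2$ with $\varkappa$ large. Expand $G(t,t;z)$ in a Neumann series in $V-m^2$ about the kernel $e^{-\varkappa|t-\tau|}/2\varkappa$. The series converges uniformly in $t$. By dominated convergence, every term but the first vanishes as $t\to\infty$. Hence $G(t,t;z)\to1/2\varkappa$, and \eqref{Green} gives
$$
1+\frac12\int\frac{d\mu_t(k)}{k^2-z}=U_t(z)\longrightarrow\sqrt{U(z)\,\frac{W(z)}{z+m^2}} .
$$
By Lemma~\ref{L:GWP}, $\int(1+k^2)\,d\mu_t$ is bounded, so the family $\mu_t$ is bounded and tight. Each weak limit point satisfies \eqref{mu} for very negative $z$, and hence for all $z<0$ by analyticity. This determines the limit point, and so $\mu_t\to\mu_\infty$.

Finally, suppose $r\geq r_c$. As $z\uparrow0$, we have $zU(z)\to-\frac12\phi_0^2$ and $zW(z)/(z+m^2)\to0$. Multiplying \eqref{mu} by $|z|$ then shows that $\mu_\infty(\{0\})=0$. As $\{0\}$ is closed, $\limsup\phi(t)^2\leq\mu_\infty(\{0\})=0$.
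\end{proof}

\section{Inverse-square tails}\label{S:5}

In this section, $V\in C^1([0,\infty))$ is any bounded real function. For $\alpha>0$, we write
$$
\gamma_\alpha:=2^\alpha\Gamma(\alpha+1)\qtq{and} j_\alpha(\xi):=\gamma_\alpha\xi^{-\alpha}J_\alpha(\xi),\qtq{so that} j_\alpha(0)=1.
$$

\begin{theorem}\label{T:tail}
Suppose that $\rho$ is the image under $k\mapsto k^2$ of a measure $w(k)\,dk$, where $w$ is positive and tame on $(0,\infty)$. Suppose also that
\begin{equation}\label{w}
w(k)\sim Ck^{2\alpha+1}|\log k|^\beta\qtq{as}k\to0,
\end{equation}
with $\alpha>0$ and $\beta\in\R$. Then $M(0):=\lim_{z\uparrow0}M(z)$ is finite, $s_0(t)>0$ for $t>0$, and as $t\to\infty$,
\begin{gather}
t^2V(t)\to\tfrac14-\alpha^2,\qquad \gamma_\alpha^2\,w(1/t)\,s_0(t)^2\to1,\label{tail1}\\
c_0(t)+M(0)s_0(t)\sim\frac{t}{2\alpha s_0(t)},\label{tail2}\\
\frac{s(t,\xi^2/t^2)}{s_0(t)}\to j_\alpha(\xi),\qquad\frac{c(t,\xi^2/t^2)}{s_0(t)}\to-M(0)j_\alpha(\xi).\label{tail3}
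\end{gather}
The limits \eqref{tail3} are uniform for $\xi$ in compact subsets of $[0,\infty)$.
\end{theorem}

The proof centers on the function
$$
K(T):=\int_0^Ts_0(t)^2\,dt .
$$
Let $\mathcal P$ denote the space of functions
$$
F(\xi)=\int_0^1g(y)\frac{\sin\xi y}{\xi}\,dy\qtq{with}g\in L^2([0,1];\R).
$$
Each such $F$ is the Fourier transform of a real even integrable function supported in $[-1,1]$. Conversely, $\mathcal P$ contains the space $\mathcal P_0$ of Fourier transforms of real even $C^\infty(\R)$ functions supported in $[-1,1]$. Both facts follow by integrating by parts. On $\mathcal P$ we consider the forms
$$
B_x(F,H):=\int_0^\infty F(\xi)H(\xi)\,w(e^{-x}\xi)\,d\xi,\qquad x\in\R .
$$

\begin{lemma}\label{L:tame}
For $T=e^x$, we have
\begin{equation}\label{extremal}
\frac{K(T)}T=\max_{0\neq F\in\mathcal P}\frac{F(0)^2}{B_x(F,F)}.
\end{equation}
Moreover, $K$ is tame on $(0,\infty)$.
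\end{lemma}

\begin{proof}
Given $g\in L^2([0,T];\R)$, define $F$ by $F(Tk)=\int_0^Tg(t)s(t,k^2)\,dt$. By \eqref{transf} and the unique solvability of Volterra equations, $g\mapsto F$ is a bijection onto $\mathcal P$. By \eqref{Parseval}, $B_x(F,F)=T\|g\|_{L^2}^2$. Thus $(\mathcal P,B_x)$ is a Hilbert space. As $F(0)=\int_0^Tgs_0\,dt$, the Cauchy--Schwarz inequality gives \eqref{extremal}.

Now fix $x_0$ and regard $\mathcal P$ as a closed subspace of $L^2(w(e^{-x_0}\xi)\,d\xi)$. Let $Q_x$ be the compression to $\mathcal P$ of multiplication by $w(e^{-x}\xi)/w(e^{-x_0}\xi)$, so that $B_x(F,H)=B_{x_0}(Q_xF,H)$. Because $w$ is tame, each $x$-derivative of this multiplier is bounded for $|x-x_0|\leq1$, uniformly in $\xi$ and $x_0$. Hence $x\mapsto Q_x$ is smooth in operator norm, $Q_{x_0}=1$, and its derivatives at $x_0$ obey bounds independent of $x_0$.

Let $F_0\in\mathcal P$ represent evaluation at zero with respect to $B_{x_0}$. Then $Q_x^{-1}F_0$ does so with respect to $B_x$, and \eqref{extremal} becomes
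$$
e^{-x}K(e^x)=B_{x_0}\bigl(Q_x^{-1}F_0,F_0\bigr).
$$
The $j$th derivative of the right side at $x=x_0$ is at most $C_jB_{x_0}(F_0,F_0)=C_je^{-x_0}K(e^{x_0})$ in modulus. As $x_0$ was arbitrary, $K$ is tame.
\end{proof}

The next lemma is an analogue of known asymptotics for Christoffel functions \cite{DT,ELW}. Under our hypotheses it has a short direct proof.

\begin{lemma}\label{L:K}
As $T\to\infty$, we have $K(T)\sim T\big/\bigl[(2\alpha+2)\gamma_\alpha^2\,w(1/T)\bigr]$.
\end{lemma}

\begin{proof}
Put $w_T(\xi)=w(\xi/T)/w(1/T)$. In view of \eqref{extremal}, we must show that
$$
E(T):=\min\Bigl\{\int_0^\infty F^2w_T\,d\xi:\ F\in\mathcal P,\ F(0)=1\Bigr\}\longrightarrow(2\alpha+2)\gamma_\alpha^2 .
$$
The function $D\log w$ is bounded, and by Lemma~\ref{L:diff} it tends to $2\alpha+1$ at the origin. Therefore $w_T(\xi)\to\xi^{2\alpha+1}$ pointwise, and for large $T$,
\begin{equation}\label{Potter}
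\xi^{2\alpha+2}\leq w_T(\xi)\leq1\ \text{ on }(0,1],\qquad \xi^{-C}\leq w_T(\xi)\leq\xi^C\ \text{ on }[1,\infty).
\end{equation}

We will use standard properties of Bessel functions \cite{Watson}, among them $\int_0^\infty J_{\alpha+1}(\xi)^2\,\frac{d\xi}\xi=\frac1{2\alpha+2}$. We also need the identity
\begin{equation}\label{repro}
\int_0^\infty F(\xi)\,\xi^\alpha J_{\alpha+1}(\xi)\,d\xi=\gamma_\alpha F(0)\qtq{for}F\in\mathcal P_0 .
\end{equation}
To see this, let $\Psi(\xi)=\xi^\alpha H^{(1)}_{\alpha+1}(\xi)$ for $0\leq\arg\xi\leq\pi$. Then $\Psi(\xi)+\Psi(-\xi)=2\xi^\alpha J_{\alpha+1}(\xi)$ for $\xi>0$, and $\xi\Psi(\xi)\to2\gamma_\alpha/(\pi i)$ as $\xi\to0$. For large $|\xi|$, we have $|\Psi|\lesssim|\xi|^{\alpha}e^{-\Im\xi}$ and $|F|\lesssim_n|\xi|^{-n}e^{\Im\xi}$. Cauchy's theorem for $F\Psi$ on large upper half-annuli now gives \eqref{repro}.

Fix $\chi\in\mathcal P_0$ with $|\chi|\leq\chi(0)=1$ on $\R$. For $0<\eps<1$, write $F^\eps(\xi)=F((1-\eps)\xi)\chi(\eps\xi)$. This belongs to $\mathcal P_0$ whenever $F$ is the Fourier transform of a real even integrable function supported in $[-1,1]$. That includes every $F\in\mathcal P$ and, by Poisson's integral, $F=j_{\alpha+1}$.

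For the upper bound, we test with $j_{\alpha+1}^\eps$. By \eqref{Potter} and dominated convergence,
$$
\limsup_{T\to\infty}E(T)\leq(1-\eps)^{-2\alpha-2}\int_0^\infty j_{\alpha+1}^2\,\xi^{2\alpha+1}\,d\xi=(1-\eps)^{-2\alpha-2}(2\alpha+2)\gamma_\alpha^2 .
$$
For the lower bound, let $F$ be the minimizer for $E(T)$. Applying \eqref{repro} to $F^\eps$ and then Cauchy--Schwarz, we get
$$
\gamma_\alpha^2\leq\frac{E(T)}{1-\eps}\int_0^\infty\frac{\chi(\eps\xi)^2\,\xi^{2\alpha}J_{\alpha+1}(\xi)^2}{w_T((1-\eps)\xi)}\,d\xi .
$$
By \eqref{Potter} and the rapid decay of $\chi$, dominated convergence applies to this integral. Its limit is at most $(1-\eps)^{-2\alpha-1}/(2\alpha+2)$. Thus $\liminf E(T)\geq(1-\eps)^{2\alpha+2}(2\alpha+2)\gamma_\alpha^2$. It remains to send $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tail}]
As $L\geq0$, Sturm oscillation theory gives $s(t,z)>0$ for all $t>0$ and $z\leq0$.

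We start with \eqref{tail1}. Let $\lambda(x)=\log K(e^x)$. By Lemmas~\ref{L:tame}, \ref{L:K}, and~\ref{L:diff},
$$
\lambda'\to2\alpha+2,\qquad\lambda''\to0,\qquad\lambda'''\to0\qtq{as}x\to\infty .
$$
With $t=e^x$, we have $s_0(t)^2=K'(t)=K(t)\lambda'(x)/t$. Together with Lemma~\ref{L:K}, this proves the second claim in \eqref{tail1}. It also shows that $\ell(x):=\log s_0(e^x)=\frac12[\lambda+\log\lambda'-x]$ satisfies $\ell'\to\alpha+\frac12$ and $\ell''\to0$. Therefore
$$
-t^2V(t)=\frac{t^2\ddot s_0(t)}{s_0(t)}=\ell''+(\ell')^2-\ell'\longrightarrow\alpha^2-\tfrac14 .
$$

We turn to \eqref{tail2}. For $t>0$ and $z\leq0$, the ratio $\theta(t,z)=c(t,z)/s(t,z)$ obeys the Wronskian identities
$$
\partial_t\theta=-s(t,z)^{-2}\qtq{and}\partial_z\theta=-\int_0^t\bigl[c(\tau,z)-\theta(t,z)s(\tau,z)\bigr]^2d\tau .
$$
So $\theta$ decreases in each variable, and the limits $t\to\infty$ and $z\uparrow0$ commute. This gives $-M(0)=\lim_{t\to\infty}\theta(t,0)$. By \eqref{w} and \eqref{tail1}, $s_0^{-2}$ is integrable at infinity. Hence $M(0)$ is finite and
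\begin{equation}\label{principal}
\frac{c_0(t)}{s_0(t)}+M(0)=\int_t^\infty\frac{d\tau}{s_0(\tau)^2}\sim\frac{t}{2\alpha s_0(t)^2},
\end{equation}
which is \eqref{tail2}.

It remains to prove \eqref{tail3}. Let $y(t,z)$ solve \eqref{ODE} with initial data independent of $z$, and set $v=y(\cdot,z)/s_0$ and $v_0=y(\cdot,0)/s_0$. Variation of parameters gives
\begin{equation}\label{Volterra}
v(t)=v_0(t)-z\int_0^tP(t,\tau)v(\tau)\,d\tau,\qquad P(t,\tau):=\int_\tau^t\frac{s_0(\tau)^2}{s_0(u)^2}\,du .
\end{equation}
By \eqref{principal}, and because $s_0(\tau)\sim\tau$ as $\tau\to0$, we have $0\leq P(t,\tau)\leq C\tau$.

First take $y=s$, so that $v_0=1$, and let $z=\xi^2/T^2$. Then $x\mapsto v(Tx)$ solves a Volterra equation on $[0,1]$ with kernel $-\xi^2T^{-1}P(Tx,Tx')$. For $0<x'\leq x\leq1$,
$$
C\geq T^{-1}P(Tx,Tx')\longrightarrow\int_{x'}^x(x'/u)^{2\alpha+1}\,du\qtq{as}T\to\infty .
$$
The $n$th term of the Neumann series is thus bounded by $(C\xi^2)^n/n!$. By dominated convergence, its value at $x=1$ tends to $(-\xi^2)^n\prod_{i=1}^n[4i(i+\alpha)]^{-1}$. These are the terms of the power series of $j_\alpha(\xi)$, which proves the first limit in \eqref{tail3}.

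Now take $y=c+M(0)s$. By \eqref{principal}, $v_0$ is positive, $O(1/\tau)$ near zero, and $o(1)$ at infinity. Applying Gronwall's inequality to \eqref{Volterra} with $z=\xi^2/T^2$, we find
$$
\int_0^T\tau|v(\tau)|\,d\tau\leq e^{C\xi^2/2}\int_0^T\tau v_0(\tau)\,d\tau=o(T^2).
$$
Inserting this in \eqref{Volterra} gives $v(T)\to0$, locally uniformly in $\xi$. The second limit in \eqref{tail3} now follows from the first.
\end{proof}

\section{Asymptotics for $r\leq r_c$}\label{S:6}

We return to \eqref{ON}. Throughout this section, $\sigma>2$ and $\Delta:=r_c-r\geq0$. When no argument is shown, $U$, $W$, $Y$, and $M$ denote boundary values at $z=k^2+i0$, regarded as functions of $k>0$.

On the negative axis, $M(z)=-\sqrt{-W(z)/U(z)}$. Therefore
\begin{equation}\label{M0}
M(0)=-\sqrt{\Delta/U(0)}\ \text{ if }\phi_0=0,\qquad M(0)=0\ \text{ if }\phi_0\neq0 .
\end{equation}
As this is finite, $\rho$ has no atom at zero. By Lemma~\ref{L:spec}, $\rho$ is then the image of $w(k)\,dk$ under $k\mapsto k^2$, where
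$$
w(k)=\tfrac{2k}{\pi}\Im M>0 .
$$

We have $U=1-\frac{\phi_0^2}{2k^2}+C_a$, $Y=1+C_{b/k^2}$, and $W=-\Delta+k^2Y$. By Lemma~\ref{L:Cauchy}, as $k\to0$,
\begin{equation}\label{U0}
U\to U(0)\ \text{ if }\phi_0=0,\qquad U\sim-\tfrac{\phi_0^2}{2k^2}\ \text{ if }\phi_0\neq0,
\end{equation}
and
\begin{equation}\label{Y0}
Y\sim\begin{cases}
\mathcal B\,k^{\sigma-4}e^{i\pi(4-\sigma)/2}&\text{if }\sigma<4,\\
\frac12b_0|\log k|&\text{if }\sigma=4,\\
Y(0)&\text{if }\sigma>4,
\end{cases}
\qquad\text{where }\ \mathcal B:=\frac{\pi b_0}{4\sin\frac{\pi(\sigma-2)}2}.
\end{equation}

\begin{lemma}\label{L:w}
The function $w$ is tame on $(0,\infty)$ if either of the following holds as $k\to0$:

{\upshape(i)} $\arg M$ has a limit in $(0,\pi)$;

{\upshape(ii)} one of $\arg U$ and $\arg W$ tends to $0$, and the other to $\pi$.

\noindent In case {\upshape(ii)}, for small $k$ we have
\begin{equation}\label{wformula}
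w=\frac{a\,|\Re W|+b\,|\Re U|}{4|U|^2\,|\Re M|}\sim\frac{a|W|+b|U|}{4|U|^{3/2}|W|^{1/2}} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ImUW}, the smooth functions $U$, $Y$, and $W$ do not vanish on $(0,\infty)$. As $k\to\infty$, we have $U\to1$, $Y\to1$, and $W\sim k^2$. Comparing these facts, \eqref{U0}, and \eqref{Y0} with the derivative bounds of Lemma~\ref{L:Cauchy}, we see that $U$ and $Y$ are tame on $(0,\infty)$. So is $W$: either $W=k^2Y$, or $W\to-\Delta\neq0$ as $k\to0$ with every $D^jW$ bounded near zero. By \eqref{Weyl}, $M$ is tame and $M\sim ik$ at infinity. Hence $w$ is tame on $[\eps,\infty)$ for each $\eps>0$.

In case (i), $\Im M\gtrsim|M|$ near zero, and we are done. In case (ii), $\arg M$ tends to $0$ or $\pi$. Thus $\Re U$, $\Re W$, and $\Re M$ are tame near zero, and the first two have opposite signs. Taking imaginary parts in $M^2=-W/U$ and using \eqref{ImUW}, we find
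$$
2\Re M\,\Im M=\frac{\pi}{4k}\cdot\frac{a\Re W-b\Re U}{|U|^2}.
$$
This gives \eqref{wformula}. As $a$ and $b$ are tame near zero, so is $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.3}]
Here $m_0>0$, $\sigma=d$, and $a(k)\sim a_0k^{d-1}$, where $a_0=h(0)f_0(0)^2=b_0/m_0^2$. Suppose Theorem~\ref{T:tail} applies with the stated $\alpha$. Then $t^2V(t)\to\frac14-\alpha^2$, and by \eqref{modes}, \eqref{tail1}, and \eqref{tail3},
$$
\sqrt{h(0)w(1/t)}\,f_{\xi/t}(t)\to-\sqrt{a_0}\,\bigl[M(0)+im_0\bigr]\,\xi^{-\alpha}J_\alpha(\xi).
$$
So it suffices to show that $w$ is tame and that
\begin{equation}\label{goal}
t^{2\alpha+1}w(1/t)\sim\bigl[a_0M(0)^2+b_0\bigr]\big/\mathcal A .
\end{equation}

If $\Delta>0$, then $U\to U(0)>0$ and $W\to-\Delta$. By Lemma~\ref{L:w}(ii), $w$ is tame and
$$
w\sim\frac{a_0\Delta+b_0U(0)}{4U(0)^{3/2}\Delta^{1/2}}\,k^{d-1}.
$$
In view of \eqref{M0}, this is \eqref{goal} with $\alpha=\frac{d-2}2$ and $\mathcal A=4\sqrt{\Delta U(0)}$.

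If $\Delta=0$, then $M(0)=0$ and $M\sim ik\sqrt{Y/U(0)}$. For $d<4$, put $\alpha=\frac{d-2}4\in(0,\frac12)$. By \eqref{Y0},
$$
M\sim\sqrt{\mathcal B/U(0)}\,k^{2\alpha}e^{i\pi(1-\alpha)},\qtq{whence}w\sim\tfrac2\pi\sqrt{\mathcal B/U(0)}\,\sin(\pi\alpha)\,k^{2\alpha+1}.
$$
For $d\geq4$, we have $\arg M\to\frac\pi2$ and $w\sim\frac2\pi k^2\sqrt{|Y|/U(0)}$. In both cases, $w$ is tame by Lemma~\ref{L:w}(i), and \eqref{goal} follows from \eqref{Y0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.4}]
By \eqref{ImUW} and \eqref{U0}, $\sqrt U\sim i|\phi_0|/(\sqrt2\,k)$, and so
\begin{equation}\label{Mphi}
M\sim\tfrac{\sqrt2}{|\phi_0|}\,k\sqrt W\qtq{as}k\to0 .
\end{equation}
Since $M(0)=0$, whenever Theorem~\ref{T:tail} applies it gives $t^2V(t)\to\frac14-\alpha^2$ and
\begin{equation}\label{phi}
\phi(t)=\phi_0c_0(t)\sim\frac{\gamma_\alpha\phi_0}{2\alpha}\,t\sqrt{w(1/t)} .
\end{equation}

(a) If $\Delta>0$, then $M\sim ik\sqrt{2\Delta}/|\phi_0|$. Thus Lemma~\ref{L:w}(i) applies, and $w\sim\frac2\pi k^2\sqrt{2\Delta}/|\phi_0|$. We have $\alpha=\frac12$ and $\gamma_\alpha^2=\frac\pi2$, so \eqref{phi} reduces to \eqref{quarter}.

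(b) Let $\Delta=0$, so that $W=k^2Y$. If $\sigma<4$, then \eqref{Y0} and \eqref{Mphi} give $M\sim Ck^{\sigma/2}e^{i\pi(4-\sigma)/4}$ with $C>0$. Lemma~\ref{L:w}(i) applies, and \eqref{w} holds with $\alpha=\frac\sigma4$ and $\beta=0$.

If $\sigma\geq4$, then $\arg W\to0$ and $\arg U\to\pi$, so Lemma~\ref{L:w}(ii) applies. As $a\leq b/k^2$, we have $a|W|\leq b|Y|=o(b|U|)$. Hence \eqref{wformula} yields
$$
w\sim\frac{b_0\,k^{\sigma-1}}{2\sqrt2\,|\phi_0|\sqrt{|Y|}} .
$$
By \eqref{Y0}, this is \eqref{w} with $\alpha=\frac{\sigma-2}2$, where $\beta=-\frac12$ if $\sigma=4$ and $\beta=0$ otherwise. In each case, \eqref{phi} gives the stated asymptotics.
\end{proof}

\section{Lessons from a sharp cutoff}\label{S:7}

Many numerical studies take $h$ to be a multiple of the indicator function of $[0,\Lambda]$. It was noted in \cite{MCMG} that this produces oscillations which mask the $t^{-2}$ law. For the lattice model, \cite{GSD} argue that oscillations persist forever and trace them to an isolated mode above the band. We confirm the corresponding failure of relaxation for the sharp cutoff.

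Let $\phi_0=0$ and $m_0>0$. If $V(0)=m_0^2$, then $f_k(t)=e^{-i\omega_kt}f_k(0)$ and no quench has taken place. This is the only case in which the mass converges.

\begin{proposition}
Let $h$ be a positive multiple of the indicator function of $[0,\Lambda]$. Suppose $\phi_0=0$, $m_0>0$, and $V(0)\neq m_0^2$. Then $V(t)$ has no limit as $t\to\infty$.
\end{proposition}

\begin{proof}
Lemma~\ref{L:GWP} and Section~\ref{S:3} use neither the smoothness nor the strict positivity of $h$, so \eqref{Weyl} remains valid. Moreover, \eqref{ImUW} holds for $0<k<\Lambda$, so the spectrum of $L$ contains $[0,\Lambda^2]$. If $V$ converged, the essential spectrum would be a half-line, and would therefore contain $[0,\infty)$.

On $(\Lambda^2,\infty)$, the function $U$ is real analytic and increases from $-\infty$ to $1$ with positive derivative. It thus has a simple zero $z_*$. Substituting $b=(k^2+m_0^2)a$ into \eqref{UW} gives
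$$
W(z)=(z+m_0^2)U(z)+V(0)-m_0^2,
$$
and so $W(z_*)\neq0$. It follows that $M^2=-W/U$ is positive on an open interval to one side of $z_*$. There, $M$ has continuous real boundary values. This interval is therefore a gap in the spectrum, which is a contradiction.
\end{proof}

\end{document}
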